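\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem*{theoA}{Theorem A}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{ass}{Assumption}
\newtheorem{rem}{Remark}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PD}{\mathrm{PD}}
\numberwithin{equation}{section}

\begin{document}

\title[The genetic signature of successive soft sweeps]
{The genetic signature of successive soft sweeps on an arbitrary mutation graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Eco-evolution; Soft selective sweep; Clonal interference; Poisson-Dirichlet distribution; Bolthausen-Sznitman coalescent}
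\subjclass[2020]{92D15, 92D25, 60J80, 60J90, 60F05}

\begin{abstract}
When mutations are frequent, adaptation proceeds through overlapping selective sweeps, each of which may have many mutational origins. We determine the genetic signature of this process in a birth and death model with carrying capacity $K$, Lotka-Volterra competition, an arbitrary finite mutation graph and mutation probabilities of order $K^{-\gamma}$, $0<\gamma<1$. In this model only the logarithmic orders of the subpopulation sizes were known. Under non-degeneracy conditions we find the limit laws of the sizes themselves, of the dates of all sweeps up to $o(1)$, of the haplotype frequencies and of the genealogy of a sample. Although the mutation supply is a positive power of $K$, a sweep may be dominated by a few haplotypes. Their frequencies then have the Poisson-Dirichlet law $\PD(\alpha,0)$, where $\alpha$ is a ratio of two invasion fitnesses. Lineages merge only at finitely many deterministic times. When their route through the graph is unique, the genealogy is an explicit time change of the Bolthausen-Sznitman coalescent.
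\end{abstract}

\maketitle

\section*{Introduction}

A beneficial allele which is produced again and again by mutation may spread through several independent copies. The sweep is then called soft, in contrast with a hard sweep, in which one copy prevails. Soft sweeps appear to be frequent in large populations \cite{MP}. To recognise them in data one needs to predict the frequencies of the haplotypes, that is, of the clones founded by the different copies. For an isolated sweep this is well understood. Pennings and Hermisson \cite{PH} showed that the haplotypes obey the Ewens sampling formula, with a parameter proportional to the mutation supply (see also \cite{HP}). Smadi \cite{Smadi} considered a population regulated by competition, with carrying capacity $K$ and mutation probability $\mu_K$. She proved that the frequencies have a GEM distribution when $K\mu_K$ is of order one, and that they all vanish when $K\mu_K$ is a positive power of $K$.

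With such a large supply of mutations, however, sweeps are not isolated. New mutants arise among the previous ones long before these become common. Lineage tracking experiments show that the diversity created by the first mutations can collapse when double mutants take over \cite{Blundell}. The signature of adaptation must therefore be studied along the whole sequence of sweeps.

In this paper we do so for the individual-based model of \cite{FM,Ch,Smadi}, with $\mu_K=K^{-\gamma}$ and any finite graph of mutations. Back mutations, fitness valleys, coexistence and non-transitive competition are allowed. Under non-degeneracy conditions we prove three results.
\begin{enumerate}
\item Each subpopulation size, divided by a deterministic power of $K$, converges in law. Each sweep occurs at a deterministic multiple of $\log K$ plus a delay which converges in law (Theorem \ref{thsize}).
\item If a type started to grow on its own from a large stock of mutants, all its haplotypes are rare. If it did so as soon as it appeared, its haplotype frequencies have the law $\PD(\alpha,0)$, where $\alpha$ is the growth rate of the mutation supply divided by the growth rate of the new type (Theorem \ref{thhap}).
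\item The genealogy of a sample converges to a structured coalescent whose mergers occur at deterministic times (Theorem \ref{thgen}). Along a single route it is a time-changed Bolthausen-Sznitman coalescent (Corollary \ref{corBS}).
\end{enumerate}

The regime $\mu_K=K^{-\gamma}$ has been studied by Durrett and Mayberry \cite{DM}, Bovier, Coquille and Smadi \cite{BCS}, Champagnat, M\'el\'eard and Tran \cite{CMT} and, on a general graph, Coquille, Kraut and Smadi \cite{CKS}. These works identify the limit of $\log N_v/\log K$, where $N_v$ is the size of type $v$, and we take the result of \cite{CKS} as an input. Haplotype frequencies cannot be seen on this scale, since they depend on factors of order one. Such factors were known for a single invasion, where they give a random time shift \cite{BHKK,BEM}, and for branching processes without competition \cite{DMo,Brouard}.

The idea that an exponentially growing supply of mutants produces stable clone sizes, and hence the law $\PD(\alpha,0)$, comes from branching models of tumours \cite{DMo,DFLMM}. Desai, Walczak and Fisher \cite{DWF} used the same mechanism to predict genealogies in a population of constant size accumulating mutations of equal effect; see also \cite{NH}. Schweinsberg \cite{Sch} proved convergence to the Bolthausen-Sznitman coalescent in that model when the number of fitness classes ahead of the mean tends to infinity. Here this number stays bounded, fitnesses depend on the resident community, and the random factor created by one mutation shifts the environment of all later ones. Our main task is to propagate these factors, with relative error $o(1)$, through the successive invasions.

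The paper is organised as follows. Section \ref{secmodel} presents the model and recalls the result of \cite{CKS}. The results are stated in Section \ref{secres} and discussed in Section \ref{secdisc}. Section \ref{seclin} shows that large subpopulations satisfy linear equations. Sections \ref{secsize} to \ref{secgen} contain the proofs, Section \ref{secill} treats an example, and technical results are collected in the Appendix.

\section{Model}\label{secmodel}

\subsection{The population process}
The population is haploid and asexual. Its types form a finite set $V$, and the possible mutations are the edges of an oriented graph $(V,E)$ without loops. We call $u$ a \emph{parent type} of $v$ if $(u,v)\in E$. We write $d(u,v)$ for the oriented distance and assume that every type can be reached from a type $0$.

An individual of type $u$ gives birth at rate $f_u>0$. The newborn has type $v\neq u$ with probability $\lambda_{uv}\mu_K$, and type $u$ otherwise. Here $\lambda_{uv}>0$ exactly when $(u,v)\in E$, and
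\[
\mu_K=K^{-\gamma},\qquad 0<\gamma<1 .
\]
We put $q_{uv}=f_u\lambda_{uv}$. If $N_w(t)$ is the number of individuals of type $w$ at time $t$, an individual of type $u$ dies at rate
\[
D_u^K(t)=D_u+\frac1K\sum_{w}C_{u,w}N_w(t),\qquad D_u\ge0,\quad C_{u,w}\ge 0,\quad C_{u,u}>0 .
\]
The associated Lotka-Volterra system is
\begin{equation}\label{LV}
\dot n_v=n_vS_v(n),\qquad S_v(n)=f_v-D_v-\sum_wC_{v,w}n_w .
\end{equation}
We assume $\bar n_0:=(f_0-D_0)/C_{0,0}>0$ and start from $\lfloor\bar n_0K\rfloor$ individuals of type $0$. A \emph{haplotype} of type $v$ consists of a mutant newborn of type $v$ together with its descendants which carry no further mutation.

\subsection{The exponents}
We recall from \cite{CKS} the construction of functions $\beta_v$ such that $N_v(t\log K)$ is roughly $K^{\beta_v(t)}$. It involves \emph{invasion times} $s_k$ and equilibria $\bar n^k$ of \eqref{LV}. The support $\mathcal R_k$ of $\bar n^k$ is the set of \emph{residents} between $s_k$ and $s_{k+1}$.

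Let $s_0=0$, let $\bar n^0$ be the equilibrium with type $0$ alone, and let $\beta_v(0)=(1-\gamma d(0,v))_+$. For $t\in[s_{k-1},s_k]$,
\begin{equation}\label{beta}
\beta_v(t)=0\vee\max_{u\in V}\Big\{\beta_u(s_{k-1})+S_u(\bar n^{k-1})\,(t-t_{u,k})_+-\gamma d(u,v)\Big\}.
\end{equation}
Here $t_{u,k}=s_{k-1}$ if $\beta_u(s_{k-1})>0$. Otherwise $t_{u,k}$ is the first time from $s_{k-1}$ on at which a parent type of $u$ has exponent $\gamma$. The time $s_k$ is the first time after $s_{k-1}$ at which a type $w_k\notin\mathcal R_{k-1}$ has exponent $1$. We fix a horizon $T$ preceded by finitely many invasion times, and make the following assumptions up to time $T$.

\begin{ass}\label{A1}
$1/\gamma\notin\N$, and for each $k$ the numbers $S_v(\bar n^k)$, $v\notin\mathcal R_k$, are non-zero and pairwise distinct.
\end{ass}

\begin{ass}\label{A2}
At each time $s_k$, $k\ge1$, the invader $w_k$ is unique, no exponent equals $\gamma$, and no exponent reaches $0$. The system \eqref{LV} restricted to $\mathcal R_{k-1}\cup\{w_k\}$ has a linearly stable equilibrium which attracts all its positive solutions. This equilibrium is $\bar n^k$.
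\end{ass}

These assumptions ensure that the construction of \cite{CKS} is not stopped before $T$.

\begin{theoA}[{\cite[Theorem 2.2]{CKS}}]
Suppose that Assumptions \ref{A1} and \ref{A2} hold, and that the process is started from a state such that $\log(1+N_v(0))/\log K\to\beta_v(0)$ in probability for all $v$. Then $\log(1+N_v(t\log K))/\log K\to\beta_v(t)$ in probability, uniformly in $t\in[0,T]$.
\end{theoA}

Lemma \ref{leminit} will show that our process satisfies the hypothesis of Theorem A at time $1$.

A time $\tau>0$ is \emph{critical} if some $\beta_v$ is not differentiable at $\tau$, and \emph{regular} otherwise. There are finitely many critical times before $T$, and they include the invasion times. We assume that $T$ is regular. The open intervals delimited by $0$ and the critical times are the \emph{phases}. In a given phase, $\sigma_v$ denotes the slope of $\beta_v$, and $S_v$ the value of $S_v(\cdot)$ at the current equilibrium, that is, the invasion fitness of $v$. A type is \emph{living} if its exponent is positive.

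The exponents have the following properties.
\begin{enumerate}
\item[(P1)] We have $0\le\beta_v\le1$, and $\beta_v\ge\beta_u-\gamma$ for every edge $(u,v)$. The edge is called \emph{tight} when equality holds. An edge which is tight at a regular time is tight during the whole phase.
\item[(P2)] In a phase, a living type is called \emph{free} if no tight edge enters it, and \emph{fed} otherwise. If $v$ is free then $\sigma_v=S_v$. If $v$ is fed then $\sigma_v>S_v$.
\item[(P3)] The function $\beta_v$ can leave $0$ only at a time when a tight edge enters $v$.
\end{enumerate}
Indeed, by \eqref{beta}, $\beta_v$ is the maximum of $0$, of the functions $\beta_u-\gamma$ for parent types $u$, and of the term $u=v$. It is convex on $[s_{k-1},s_k]$ and coincides with the term $u=v$ at time $t_{v,k}$, so its slope is at least $S_v$ afterwards. The slope of a fed type is the fitness of a free type, found by following tight edges backwards. The strict inequality in (P2) therefore comes from Assumption \ref{A1}.

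\subsection{Founding events}

\begin{defi}
A pair $e=(v,\tau)$ is a \emph{founding event} if $\beta_v(\tau)=0$ and $v$ is free just after $\tau$.
\end{defi}

By (P3), some parent type of $v$ then has exponent $\gamma$ at time $\tau$. Hence $\tau$ is neither $0$ nor an invasion time. Moreover $S_v>0$, so by (P2) $\beta_v$ vanishes just before $\tau$. Our last assumption excludes one more exact coincidence.

\begin{ass}\label{A3}
For every founding event $e=(v,\tau)$, the exponents of the parent types $u$ with $\beta_u(\tau)=\gamma$ are differentiable at $\tau$ and have a common derivative $\sigma_e$.
\end{ass}

These exponents are at most $\gamma$ just before $\tau$, so $\sigma_e\ge0$. A living type with slope $0$ is a resident or is fed from one, so its exponent lies in $1-\gamma\{0,1,\dots\}$ and differs from $\gamma$. Hence $\sigma_e>0$. Since $v$ is free after $\tau$, we also have $\sigma_e<S_v$. The \emph{index} of $e$ is
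\[
\alpha_e=\sigma_e/S_v\in(0,1).
\]
Assumptions \ref{A1} to \ref{A3} are in force throughout the paper.

\section{Results}\label{secres}

We first construct the limit objects. In sums, $u\to v$ means that $u$ ranges over the parent types such that $(u,v)$ is tight at the time under consideration.

Let $\tau\in(0,T)$. Superscripts $-$ and $+$ refer to the phases just before and just after $\tau$. If $\tau$ is not an invasion time, let $\phi^\tau$ be the constant function equal to the current equilibrium. If $\tau=s_k$, then $\bar n^{k-1}$ is a hyperbolic equilibrium of \eqref{LV} restricted to $\mathcal R_{k-1}\cup\{w_k\}$, and its only unstable eigenvalue is $S^-_{w_k}$. So this system has a unique solution $(\phi^\tau(r),r\in\R)$ with
\begin{equation}\label{hetero}
\phi^\tau(r)\to\bar n^{k-1}\quad\text{and}\quad \phi^\tau_{w_k}(r)\sim e^{S^-_{w_k}r},\qquad r\to-\infty .
\end{equation}
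It tends to $\bar n^k$ as $r\to+\infty$, and both convergences are exponentially fast. Put
\[
\rho_v(r)=S_v^-r+\int_{-\infty}^r\big(S_v(\phi^\tau(r'))-S_v^-\big)dr' .
\]
Let $\X_\tau$ be the set of types which are free just before $\tau$ and living at $\tau$. For $x\in\X_\tau$ and $v$ living at $\tau$, define by induction on decreasing values of $\beta_v(\tau)$
\begin{equation}\label{defz}
z^x_v(r)=e^{\rho_v(r)}\Big(\mathbf 1_{v=x}+\sum_{u\to v}q_{uv}\int_{-\infty}^re^{-\rho_v(r')}z_u^x(r')dr'\Big),
\qquad A_\tau(x,v)=\lim_{r\to+\infty}e^{-\sigma_v^+r}z_v^x(r).
\end{equation}
Lemma \ref{lemz} shows that these quantities are finite and that $\sum_xA_\tau(x,v)>0$. If $(v,\tau)$ is a founding event, we set $A_\tau(x,v)=\sum_{u\to v}q_{uv}A_\tau(x,u)$.

The matrices $A_\tau$ are deterministic. All the randomness comes from the founding events.

\begin{defi}\label{defPD}
Let $\alpha\in(0,1)$ and let $U_1<U_2<\dots$ be the points of a Poisson process of rate one on $\R_+$. Put $\Sigma=\sum_iU_i^{-1/\alpha}$ and $P_i=U_i^{-1/\alpha}/\Sigma$. The variable $\Sigma$ is $\alpha$-stable, and the law of $(P_i)_{i\ge1}$ is the Poisson-Dirichlet distribution $\PD(\alpha,0)$ of \cite{PY}.
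\end{defi}

To each founding event $e=(v,\tau)$ we attach an independent copy $(U^e,\Sigma_e,P^e)$ of these variables, with $\alpha=\alpha_e$, and the constant
\[
\kappa_e=\Gamma(1+\alpha_e)\,(S_v/f_v)^{1-\alpha_e}/\sigma_e .
\]
We now define positive variables $Y_v(t)$, for $v$ living at $t$, which are constant on each phase. In the first phase, $Y_v=\lim_{r\to\infty}e^{-\sigma_vr}z^{\rm in}_v(r)$, where
\begin{equation}\label{zin}
\dot z^{\rm in}_v=S_v(\bar n^0)z^{\rm in}_v+\sum_{u\to v}q_{uv}z^{\rm in}_u,\qquad z^{\rm in}(0)=\bar n^0 ,
\end{equation}
and the tight edges are those of time $0$. At a critical time $\tau$, we put
\[
\xi_\tau=-\frac{\log Y^-_{w_k}}{S^-_{w_k}}\quad\text{if }\tau=s_k,\qquad \xi_\tau=0\quad\text{otherwise}.
\]
For each type $v$ which is free after $\tau$, we then set
\begin{equation}\label{rec}
B_v=\sum_{x\in\X_\tau}A_\tau(x,v)Y_x^-e^{\sigma_x^-\xi_\tau},\qquad
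Y_v^+=\begin{cases}B_v\,e^{-\sigma_v^+\xi_\tau}&\text{if }\beta_v(\tau)>0,\\[2pt]
(\kappa_eB_v)^{1/\alpha_e}\,\Sigma_e&\text{if }e=(v,\tau)\text{ is a founding event.}\end{cases}
\end{equation}
Finally, in any phase, the fed types are given by
\begin{equation}\label{fed}
Y_v=\frac{1}{\sigma_v-S_v}\sum_{u\to v}q_{uv}Y_u .
\end{equation}

Our first result gives the population sizes and the dates of the sweeps.

\begin{theo}\label{thsize}
The following convergences hold jointly in law as $K\to\infty$.
\begin{enumerate}
\item For any finite number of regular times $t\in(0,T]$ and types $v$ living at $t$,
\[
K^{-\beta_v(t)}N_v(t\log K)\to Y_v(t).
\]
\item For every invasion time $\tau=s_k<T$, locally uniformly in $r\in\R$,
\[
K^{-1}N(\tau\log K+r)\to\phi^\tau(r-\xi_\tau).
\]
\end{enumerate}
\end{theo}

The second result describes the haplotypes. It applies in particular to the resident types.

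\begin{theo}\label{thhap}
Let $v\neq0$ be free at time $T$, and let $\tau\in[0,T)$ be the last time at which a tight edge enters $v$. Let $F_1^K\ge F_2^K\ge\dots$ be the frequencies of the haplotypes within type $v$ at time $T\log K$.
\begin{enumerate}
\item If $\beta_v(\tau)=0$, then $e=(v,\tau)$ is a founding event and
\[
(F_i^K)_{i\ge1}\to (P^e_i)_{i\ge1}\sim\PD(\alpha_e,0)
\]
in law in $\ell^1$, jointly with the convergences of Theorem \ref{thsize}.
\item If $\tau=0$, or if $\beta_v(\tau)>0$ and $v$ is fed just before $\tau$, then $F_1^K\to0$ in probability.
\end{enumerate}
\end{theo}

The only case left out is the coincidence in which $\beta_v$ touches some $\beta_u-\gamma$ at the single instant $\tau$. With two types, point (2) is the result of \cite{Smadi} for this range of mutation rates.

We turn to genealogies. Fix types $v_1,\dots,v_n$ which are free at time $T$. At time $T\log K$, sample uniformly $n$ distinct individuals with these types. Let $\Pi^K(t)$ be the partition of $\{1,\dots,n\}$ in which two indices are in the same block if they have the same ancestor at time $t\log K$. Each block is labelled by the type of this ancestor.

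The limit $\Pi$ is constructed backwards in time, conditionally on the variables $U^e$. It starts at time $T$ from the singletons labelled $v_1,\dots,v_n$, and it is constant on each phase. At a critical time $\tau$, two steps are performed.
\begin{enumerate}
\item[(a)] For each founding event $e=(v,\tau)$, the blocks labelled $v$ independently choose an index $i$ with probability $P_i^e$. Blocks with the same index merge.
\item[(b)] Each resulting block, independently of the others, replaces its label $v$ by $x\in\X_\tau$ with probability
\begin{equation}\label{defpi}
\pi_\tau(v,x)=A_\tau(x,v)Y_x^-e^{\sigma_x^-\xi_\tau}/B_v .
\end{equation}
\end{enumerate}

\begin{theo}\label{thgen}
At regular times, the finite-dimensional distributions of $\Pi^K$ converge to those of $\Pi$, jointly with the convergences of Theorem \ref{thsize}. Moreover, the unlabelled partitions $\Pi^K(0)$ and $\Pi^K(t)$ coincide with probability tending to one for $t$ in the first phase.
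\end{theo}

A uniform sample from the whole population is covered too, since its types are asymptotically independent residents, chosen proportionally to their equilibrium densities.

A \emph{route} is a sequence of labels that a block can take with positive probability. The set of routes is deterministic. Recall that in the Bolthausen-Sznitman coalescent $\Pi^{\rm BS}$, any $k\ge2$ given blocks among $b$ merge at rate $(k-2)!(b-k)!/(b-1)!$.

\begin{cor}\label{corBS}
Let $v$ be free at time $T$, and suppose that all routes from $(v,T)$ pass through the same set $\mathcal E$ of founding events. For $t=0$ or $t$ regular, put
\[
H(t)=\prod_{e=(u,\tau)\in\mathcal E,\ \tau>t}\alpha_e .
\]
\begin{enumerate}
\item For a sample of type $v$, the unlabelled process $(\Pi^K(t))_t$ converges to $\big(\Pi^{\rm BS}(-\log H(t))\big)_t$ in the sense of finite-dimensional distributions.
\item Two individuals of type $v$ have the same ancestor at time $t\log K$ with probability tending to $1-H(t)$.
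\item If $H(t)<1$, the ranked frequencies within type $v$ of the families issued from the individuals alive at time $t\log K$ converge in law to $\PD(H(t),0)$, coordinatewise.
\end{enumerate}
\end{cor}

\begin{rem}
Theorems \ref{thsize} to \ref{thgen} do not require routes to be unique. Routes may branch, for instance, when a type is at the same distance from an invader and from the resident it replaces. If all the types $x$ with $A_\tau(x,v)>0$ have exponent $1$, then $Y_x^-e^{\sigma_x^-\xi_\tau}$ equals $1$ or an equilibrium density, and $\pi_\tau(v,\cdot)$ is deterministic. If routes never branch, \eqref{rec} shows that the delays $\xi_\tau$ are affine functions of the independent variables $\log\Sigma_e$.
\end{rem}

\section{Discussion}\label{secdisc}

\subsection{Soft and hard sweeps}
For an isolated sweep, softness is governed by the supply $K\mu_K$. Here this supply is $K^{1-\gamma}$, and yet in case (1) of Theorem \ref{thhap} two individuals share a haplotype with probability $1-\alpha_e$. The reason is that the supply of the new type starts from zero and grows more slowly than the type itself, so the first few successful mutants are never caught up.

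This signature differs from the Ewens formula. A sample of size $n$ from $\PD(\alpha,0)$ contains of the order of $n^{\alpha}$ haplotypes instead of $\log n$ \cite{PitCSP}. The law does not depend on the constants $\lambda_{uv}$, nor on the birth rates once the invasion fitnesses are given. Corollary \ref{corBS} also shows that the diversity left by a soft sweep is transient: each later founding event on the ancestral route multiplies the heterozygosity by its index. This agrees qualitatively with the collapse observed in \cite{Blundell}.

\subsection{The role of ecology}
The index is computed in the community present at the founding event, which need not be the one that the type eventually invades. Take the graph $0\to1\to2$ with $\gamma>1/2$ and $S_1(\bar n^0)>0$.
\begin{itemize}
\item If $S_2(\bar n^0)>S_1(\bar n^0)$, type $2$ is founded before the first invasion, with index $S_1(\bar n^0)/S_2(\bar n^0)$.
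\item If $S_2(\bar n^0)<S_1(\bar n^0)$ and $S_2(\bar n^1)>0$, type $2$ is fed until type $1$ invades, and then becomes free. All its haplotypes are rare.
\end{itemize}
Two sweeps with the same mutation supply and the same advantage over the current resident can thus leave different signatures.

\subsection{Scope of the results}
We do not treat integer values of $1/\gamma$, recombination, or times beyond an accumulation of invasions. We also need the residents to be at equilibrium between invasions. For cyclic residents, the case of a single mutant is studied in \cite{BMST}.

\section{Poisson representation and linearisation}\label{seclin}

We put $L=\log K$. The abbreviation w.h.p.\ means with probability tending to one. The symbol $o(1)$ denotes a quantity which tends to $0$ in probability, uniformly over the stated range of times. The positive constants $c$ and $C$ may change from line to line.

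As in \cite{FM,Smadi}, we can split the population into classes and drive each kind of transition of each class by its own Poisson measure with intensity $dt\,d\theta$. A transition occurs at an atom $(t,\theta)$ if $\theta$ is smaller than its current rate. We denote by $(\F_t)$ the filtration of the process, genealogy included.

Let $G$ be an $\F_{t_0}$-measurable set of individuals alive at time $t_0$. For $t\ge t_0$, let $G_v(t)$ be the number of individuals of type $v$ which belong to $G$ or descend from it. Let $G^\circ_v(t)$ be the number of those whose lineage has not mutated since $t_0$. If $G$ is the whole population, then $G_v=N_v$. We write
\[
f_v^K=f_v\Big(1-\mu_K\sum_w\lambda_{vw}\Big),\qquad
R_v(t)=\int_0^t\big(f_v^K-D_v^K(r)\big)dr .
\]
The integrand equals $S_v(N(r)/K)+O(\mu_K)$.

\begin{lem}\label{leminit}
Let $G$ contain a fraction $p$ of the initial population. If $\beta_v(0)>0$, then $G_v(1)=(p\,z^{\rm in}_v(1)+o(1))K^{\beta_v(0)}$, and $z^{\rm in}_v(1)>0$. If $\beta_v(0)=0$, then $N_v(1)=0$ w.h.p.
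\end{lem}

\begin{proof}
Suppressing deaths gives a linear pure birth process, whence
\[
\E\sup_{t\le1}N_v(t)\le CK^{1-\gamma d(0,v)} .
\]
If $\beta_v(0)=0$, the right-hand side tends to $0$ because $1/\gamma\notin\N$. The bound also shows that the types other than $0$ have vanishing densities on $[0,1]$. So $N_0/K$ follows the logistic equation up to $o(1)$, and $N/K=\bar n^0+o(1)$ on $[0,1]$.

If $\beta_v(0)>0$, the process $K^{-\beta_v(0)}G_v$ has drift
\[
S_v(\bar n^0)K^{-\beta_v(0)}G_v+\sum_{u\to v}q_{uv}K^{-\beta_u(0)}G_u+o(1),
\]
and the bracket of its martingale part is $O(K^{-\beta_v(0)})$ in probability. Gronwall's lemma gives the convergence. Positivity holds because a shortest path from $0$ to $v$ consists of tight edges.
\end{proof}

Theorem A therefore applies from time $1$, and gives
\begin{equation}\label{expo}
\frac{\log(1+N_v(t))}{L}=\beta_v(t/L)+o(1),\qquad 1\le t\le TL .
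\end{equation}
The next lemma turns this rough information into equations with relative error $o(1)$.

\begin{lem}\label{lemlin}
Let $\beta_v>0$ on $[a,b]\subset[0,T]$. Let $\mathcal P$ be the set of $u$ such that $(u,v)$ is tight at some time of $[a,b]$. Let $G$ be a set of individuals chosen at a time $t_0\le aL\vee1$. Uniformly in $aL\vee1\le t'\le t\le bL$,
\begin{equation}\label{duh}
G_v(t)=e^{R_v(t)-R_v(t')}G_v(t')+\mu_K\sum_{u\in\mathcal P}q_{uv}\int_{t'}^te^{R_v(t)-R_v(r)}G_u(r)dr+o(N_v(t)).
\end{equation}
If $\mathcal P$ is empty, then w.h.p.
\begin{equation}\label{logfree}
\big|\log N_v(t)-\log N_v(t')-R_v(t)+R_v(t')\big|\le K^{-c},
\end{equation}
and moreover
\begin{equation}\label{clonal}
G^\circ_v(t)/N_v(t)=G^\circ_v(t')/N_v(t')+o(1).
\end{equation}
\end{lem}

\begin{proof}
Fix a small $\eta>0$, and stop the process when the error in \eqref{expo} exceeds $\eta$ for some type. W.h.p.\ it is not stopped. Put
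\[
J_{uv}=\frac{\mu_Kq_{uv}N_u}{N_v+1},\qquad J_v=\sum_uJ_{uv}.
\]
Before stopping, $D_v^K+J_v\le CK^{2\eta}$ by (P1). If $\eta$ is small enough, there is thus $c>0$ such that on our time interval
\[
(1+D_v^K+J_v)/N_v\le K^{-4c},\qquad J_{uv}\le K^{-4c}\ \text{ for }u\notin\mathcal P .
\]
The jumps of $\log N_v$ are $\pm N_v^{-1}+O(N_v^{-2})$. Its drift is therefore $f_v^K-D_v^K+J_v+O(K^{-4c})$, and its bracket grows at rate $O(K^{-4c})$. By Doob's inequality, w.h.p.
\begin{equation}\label{logN}
\log N_v(t)-\log N_v(t')=R_v(t)-R_v(t')+\int_{t'}^tJ_v+O(K^{-c}).
\end{equation}
This gives \eqref{logfree}, with a smaller $c$.

Let $p_u=G_u/N_u$, with $0/0=0$. A clonal birth or a death in type $v$ does not change $p_v$ on average. A mutant birth from type $u$ changes it on average by $(p_u-p_v)/(N_v+1)$. Hence
\[
dp_v=\sum_uJ_{uv}(p_u-p_v)dt+dM,
\]
where $M$ is a martingale. Its jumps are $O(1/N_v)$, so $\sup|M|=o(1)$ as above. We solve this equation by variation of constants. Since $J_v\ge0$, an integration by parts bounds the contribution of $M$ by $4\sup|M|$. Thus
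\[
p_v(t)=e^{-\int_{t'}^tJ_v}p_v(t')+\sum_{u\in\mathcal P}\int_{t'}^te^{-\int_r^tJ_v}J_{uv}(r)p_u(r)dr+o(1).
\]
The first two terms on the right add up to at most $1$. By \eqref{logN},
\[
N_v(t)e^{-\int_r^tJ_v}=(1+o(1))N_v(r)e^{R_v(t)-R_v(r)} .
\]
Multiplying by $N_v(t)$ therefore gives \eqref{duh}. The same computation applies to $G^\circ_v$, with $0$ in place of $p_u$. It gives \eqref{clonal}, because $\int J_v=o(1)$ when $\mathcal P$ is empty.
\end{proof}

\section{Proof of Theorem \ref{thsize}}\label{secsize}

We cross the critical times one by one. A \emph{window} is an interval $[a,b]\subset(0,T]$ with a marked point $\tau\in(a,b)$, which contains no critical time except possibly $\tau$. By (P1), an edge which is tight at some time of the window is tight at $\tau$.

For $x$ free at time $a$, put $Y_x^K=K^{-\beta_x(a)}N_x(aL)$. Our induction hypothesis is
\begin{equation}\label{IH}
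\text{the variables }\log Y_x^K\text{ are tight, and }Y_x^K\to\bar n_x\text{ in probability if }x\text{ is a resident,}
\end{equation}
where $\bar n$ is the equilibrium at time $a$. By tightness, we may work on the $\F_{aL}$-measurable event that the $\log Y^K_x$ lie in a fixed compact set. In Lemmas \ref{lemenv} to \ref{lemfound} we assume \eqref{IH}, and $\xi$, $B_v$, $\pi(v,x)$ denote the quantities of Section \ref{secres} computed with $Y^K$ in place of $Y^-$. We put $t_*=\tau L+\xi$ and $\phi=\phi^\tau$.

\subsection{The environment}

\begin{lem}\label{lemenv}
We have
\[
\sup_{aL\le t\le bL}\big|N(t)/K-\phi(t-t_*)\big|+\int_{aL}^{bL}\big|N(t)/K-\phi(t-t_*)\big|dt=o(1).
\]
Consequently, for every $v$, $R_v(t)-R_v(t')=\rho_v(t-t_*)-\rho_v(t'-t_*)+o(1)$ for $t,t'\in[aL,bL]$.
\end{lem}

\begin{proof}
Let $W=\{v:\beta_v(\tau)=1\}$. By \eqref{expo}, the other types have densities at most $K^{-c}$ on the window w.h.p., so they can be neglected. No edge into $W$ is tight on the window. For $v\in W$ put $y_v(t)=K^{-1}N_v(aL)e^{R_v(t)-R_v(aL)}$. By \eqref{logfree} and \eqref{expo}, w.h.p.
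\[
N_v/K=y_v\,(1+O(K^{-c})),\qquad \dot y_v=y_v\big(S_v(y)+O(K^{-c})\big),\qquad v\in W .
\]
It suffices to prove the claim for $y$, and we can argue pathwise.

If $\tau$ is not an invasion time, then $W$ is the set of residents and $y(aL)=\bar n+o(1)$. The stability estimate \eqref{ISS}, with a perturbation $O(K^{-c})$, gives the result.

Let now $\tau=s_k$, $w=w_k$ and $S=S_w^->0$. For small $\delta>0$, let $\theta_\delta$ be the first time at which $y_w=\delta$, or $bL$ if this is smaller. Before $\theta_\delta$, the resident coordinates solve their own Lotka-Volterra system with a perturbation $O(y_w+K^{-c})$. By \eqref{ISS}, they stay within $C\delta+o(1)$ of $\bar n^{k-1}$. Hence $\dot y_w\ge Sy_w/2$ and $\int_{aL}^{\theta_\delta}y_w\le2\delta/S$. Using \eqref{ISS} again,
\begin{equation}\label{early}
\sup_{[aL,\theta_\delta]}|y-\bar n^{k-1}|+\int_{aL}^{\theta_\delta}|y-\bar n^{k-1}|\le C\delta+o(1),
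\end{equation}
where $C$ does not depend on $\delta$. By the definition of $\xi$ we have $y_w(aL)=e^{S(aL-t_*)}$. So \eqref{early} gives
\[
\log y_w(t)=S(t-t_*)+O(\delta)+o(1),\qquad aL\le t\le\theta_\delta .
\]
In particular $\theta_\delta=t_*+S^{-1}\log\delta+O(\delta)+o(1)$.

The growth rates are bounded above, so the functions $y(t_*+\cdot)$ are locally bounded and equicontinuous. Any limit point solves \eqref{LV} on $\R$. Since $\delta$ is arbitrary, it satisfies \eqref{hetero}, and thus equals $\phi$. So $y(t_*+\cdot)\to\phi$ locally uniformly.

Finally, choose $r_1$ such that $|\phi(r_1)-\bar n^k|\le\delta$. Applying \eqref{ISS} at $\bar n^k$ to all the coordinates in $W$, we get
\[
\sup_{[t_*+r_1,bL]}|y-\bar n^k|+\int_{t_*+r_1}^{bL}|y-\bar n^k|\le C\delta+o(1).
\]
The function $\phi(\cdot-t_*)$ also satisfies this bound and \eqref{early}. Letting $\delta\to0$ proves the first claim. The second follows, because $S_v(\cdot)$ is affine and $\mu_KL\to0$.
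\end{proof}

\subsection{Types living at the critical time}
Put $z_v=\sum_{x\in\X_\tau}z_v^x$. By Lemma \ref{lemz}, $z_v(r)$ is of exact order $e^{\sigma_v^\pm r}$ as $r\to\pm\infty$. By \eqref{defz}, the function $e^{-\rho_v}z_v$ is non-decreasing.

\begin{lem}\label{lemprop}
Let $G$ be a set of individuals alive at time $aL$, which contains a fraction $p_x$ of type $x$ for each $x\in\X_\tau$. Let $\beta_v(\tau)>0$ and $a'\in(a,\tau)$. Uniformly in $t=t_*+r\in[a'L,bL]$,
\[
K^{-\beta_v(\tau)}G_v(t)=z_v^G(r)+o(z_v(r)),\qquad z_v^G:=\sum_{x\in\X_\tau}p_xY_x^Ke^{\sigma_x^-\xi}z_v^x .
\]
In particular,
\begin{equation}\label{endwin}
K^{-\beta_v(b)}G_v(bL)=e^{-\sigma_v^+\xi}\sum_{x\in\X_\tau}p_xA_\tau(x,v)Y_x^Ke^{\sigma_x^-\xi}+o(1).
\end{equation}
\end{lem}

\begin{proof}
We use induction on decreasing values of $\beta_v(\tau)$, for all $a'$ simultaneously. Take $a''\in(a,a')$ and write $t_0=a''L=t_*+r_0$. For a tight edge, $\mu_KK^{\beta_u(\tau)}=K^{\beta_v(\tau)}$. So \eqref{duh}, Lemma \ref{lemenv} and the induction hypothesis give
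\begin{multline*}
K^{-\beta_v(\tau)}G_v(t)=e^{\rho_v(r)-\rho_v(r_0)}K^{-\beta_v(\tau)}G_v(t_0)
+\sum_{u\to v}q_{uv}\int_{r_0}^re^{\rho_v(r)-\rho_v(r')}z_u^G(r')dr'\\
+o\big(z_v(r)+K^{-\beta_v(\tau)}N_v(t)\big).
\end{multline*}
By \eqref{defz}, the function $z_v^G$ satisfies the same identity without error term, with $z_v^G(r_0)$ in place of $K^{-\beta_v(\tau)}G_v(t_0)$. We claim that
\begin{equation}\label{Delta}
e^{\rho_v(r)-\rho_v(r_0)}\big|K^{-\beta_v(\tau)}G_v(t_0)-z_v^G(r_0)\big|=o(z_v(r)).
\end{equation}
As $e^{-\rho_v}z_v$ is non-decreasing, it is enough to check this at $t=a'L$.

Suppose that $v$ is free before $\tau$. No tight edge enters $v$ during $[a,a'']$, so \eqref{duh} and Lemma \ref{lemenv} give
\[
K^{-\beta_v(\tau)}G_v(t_0)=\big(p_vY_v^Ke^{\sigma_v^-\xi}+o(1)\big)e^{\sigma_v^-r_0}.
\]
By Lemma \ref{lemz}, $z_v^G(r_0)$ has the same expansion. The difference is $o(z_v(r_0))$, and \eqref{Delta} follows.

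Suppose that $v$ is fed before $\tau$. By \eqref{expo}, both terms in the absolute value are at most $K^{\sigma_v^-(a''-\tau)+o(1)}$. At $t=a'L$, the left-hand side of \eqref{Delta} divided by $z_v(r)$ is then at most $K^{-(\sigma_v^--S_v^-)(a'-a'')+o(1)}$. This tends to $0$ by (P2).

We have proved the lemma up to an additional error $o(K^{-\beta_v(\tau)}N_v(t))$. Taking for $G$ the whole population shows that $K^{-\beta_v(\tau)}N_v(t)=O(z_v(r))$, so this error is $o(z_v(r))$. Formula \eqref{endwin} is the case $r=(b-\tau)L-\xi$.
\end{proof}

\subsection{Founding events}
Give each individual alive at time $aL$ one of finitely many colours, in an $\F_{aL}$-measurable way, and let colours be inherited. Let $p_x^l$ be the fraction of type $x$ which has colour $l$ at time $aL$.

\begin{lem}\label{lemfound}
For each founding event $e=(v,\tau)$, one can construct a copy of $(U^e,\Sigma_e,P^e)$ and colours $(l_i)_{i\ge1}$ with the following properties.
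\begin{enumerate}
\item Given $\F_{aL}$, the sequence $U^e$ has the law of Definition \ref{defPD}, and $l_i=l$ with probability $\sum_xp_x^l\pi(v,x)$. The sequences $U^e$ and the colours are all conditionally independent.
\item $K^{-\beta_v(b)}N_v(bL)=(\kappa_eB_v)^{1/\alpha_e}\Sigma_e+o(1)$.
\item For each fixed $j$, w.h.p.\ there are $j$ distinct haplotypes of type $v$, born after time $aL$, such that the $i$th one has colour $l_i$ and frequency $P_i^e+o(1)$ within type $v$ at time $bL$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $S=S_v$, $\sigma=\sigma_e$, $\alpha=\alpha_e$ and $B=B_v$. Here $\xi=0$, and we use the time $r=t-\tau L$. Let $\eps>0$ be small.

\smallskip\noindent\textbf{Step 1: the type is absent at time $-\eps L$.}
By Lemma \ref{lemenv}, w.h.p.\ $D_v^K=f_v-S+o(1)$ on the window. On the event that type $v$ is present at time $-\eps L$, its size therefore dominates w.h.p.\ a supercritical linear birth and death process started from one individual and independent of the past. With probability at least $c$, this process exceeds $K^{c}$ at time $-\eps L/2$. But $\beta_v$ vanishes just before $\tau$. By \eqref{expo}, the probability of the event must tend to $0$.

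\smallskip\noindent\textbf{Step 2: the supply of mutants.}
Let $u\to v$ be tight at $\tau$. The functions $z^x$ solve a triangular linear system with constant coefficients, so $z_u^x$ is a sum of real exponentials with polynomial coefficients. By Lemma \ref{lemz} and Assumption \ref{A3}, $e^{-\sigma r}z_u^x(r)$ is bounded on $\R$. It is thus constant, equal to $A_\tau(x,u)$.

The other parent types have exponents smaller than $\gamma$ at $\tau$. If $\eps$ is small, they produce mutants of type $v$ at rate $o(K^{-\sigma\eps})$ for $|r|\le\eps L$. By Lemma \ref{lemprop}, mutants of type $v$ and colour $l$ are therefore born at rate
\begin{equation}\label{supply}
\Big(B\sum_xp_x^l\pi(v,x)+o(1)\Big)e^{\sigma r},\qquad |r|\le\eps L .
\end{equation}

\smallskip\noindent\textbf{Step 3: a branching process.}
Consider a reference process in which coloured immigrants arrive at the rates \eqref{supply} without the term $o(1)$, for all $r\in\R$. Each immigrant starts an independent linear birth and death process with rates $f_v$ and $f_v-S$. Number the families by order of arrival, and let $\tilde Z_i(r)$ be their sizes.

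By \eqref{BD}, $e^{-Sr}\tilde Z_i(r)$ has an almost sure limit $\tilde W_i$. For an immigrant arriving at time $r$, this limit has the law of $We^{-Sr}$, with $W$ as in \eqref{BD}. Hence the non-zero limits form a Poisson process, and the mean number of its points above $y$ is
\[
B\int_\R e^{\sigma r}\P(We^{-Sr}>y)dr=\frac B\sigma\,\E[W^\alpha]\,y^{-\alpha}=\kappa_eBy^{-\alpha}.
\]
In decreasing order, these points can be written $(\kappa_eB/U_i^e)^{1/\alpha}$. Their colours $l_i$ are independent marks, since all the immigration rates are proportional to $e^{\sigma r}$.

Let $Z_i(r)$ be the size of the $i$th haplotype of type $v$ born after $-\eps L$. After this time, we drive the two processes by the same Poisson measures: one for each colour of mutants, and one for the births and one for the deaths of each family. Different founded types use different measures, which gives point (1).

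W.h.p.\ both processes are empty at time $-\eps L$. As long as they agree, their rates differ by $o(1)(e^{\sigma r}+\sum_i\tilde Z_i(r))$. The last factor has an integrable expectation on $(-\infty,m]$. So for every fixed $m$, w.h.p.\ the two processes coincide up to time $m$.

\smallskip\noindent\textbf{Step 4: from time $m$ to time $\eps L$.}
For $r\ge0$ put $\hat R(r)=R_v(\tau L+r)-R_v(\tau L)$ and $W_i(r)=e^{-\hat R(r)}Z_i(r)$. By Lemma \ref{lemenv}, $\hat R(r)=Sr+o(1)$. Stop the process as soon as $|\hat R(r)-Sr|>1$, or $D_v^K>f_v$, or the total rate of mutants exceeds $2Be^{\sigma r}$. W.h.p.\ this does not happen before $\eps L$.

After the birth of its founder, $W_i$ is a martingale whose bracket grows at rate at most $CW_i(r)e^{-Sr}$. Let $0<m_0<m$. For a haplotype born before $m_0$, the stopped process satisfies
\[
\E\big[(W_i(\eps L)-W_i(m))^2\,\big|\,\F_{\tau L+m}\big]\le CW_i(m)e^{-Sm}.
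\]
The number of these haplotypes is tight. For the haplotypes born after $m_0$, the sum of the $W_i(\eps L)$ has expectation at most
\[
C\int_{m_0}^\infty Be^{(\sigma-S)r}dr\le Ce^{-(S-\sigma)m_0}.
\]
The same bounds hold for the reference process. We let $K\to\infty$, then $m\to\infty$, then $m_0\to\infty$. By Step 3 we obtain
\[
\sum_i\big|K^{-S\eps}Z_i(\eps L)-\tilde W_i\big|=o(1).
\]
This proves points (2) and (3) with $\tau+\eps$ in place of $b$.

Finally, $v$ is living on $[\tau+\eps,b]$, and no tight edge enters it. By \eqref{logfree} and Lemma \ref{lemenv}, $K^{-\beta_v}N_v$ changes by a factor $1+o(1)$ during this interval. By \eqref{clonal}, the frequency of each of the $j$ haplotypes changes by $o(1)$.
\end{proof}

\subsection{End of the proof}
Let $a_0$ be in the first phase. By Lemma \ref{leminit}, the proof of Lemma \ref{lemenv} applies on $[1,a_0L]$ with $\phi\equiv\bar n^0$. The proof of Lemma \ref{lemprop} applies too, with $t_*=0$, $t_0=1$, and $z^{\rm in}$ in place of $z$. Indeed \eqref{Delta} is now given by Lemma \ref{leminit}. So if $G$ contains a fraction $p$ of the initial population, then for every living type
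\begin{equation}\label{first}
K^{-\beta_v(a_0)}G_v(a_0L)=pY_v(a_0)+o(1).
\end{equation}
In particular \eqref{IH} holds at $a_0$.

Choose regular times $a_0<a_1<\dots<a_m=T$ such that each $[a_{j-1},a_j]$ is a window. We also arrange that each observation time is the right end of a window without critical time. Let $\mathbf Y_j^K$ be the vector of the $K^{-\beta_x(a_j)}N_x(a_jL)$, for $x$ free at time $a_j$.

Suppose that \eqref{IH} holds at $a_{j-1}$. A type which is free at $a_j$ is either living at the marked point of the window or founded there. By \eqref{endwin} and Lemma \ref{lemfound}, $\mathbf Y_j^K$ is obtained, up to $o(1)$, by applying the continuous map \eqref{rec} to $\mathbf Y^K_{j-1}$ and to variables $\Sigma_e$ independent of the past. Together with Lemma \ref{lemenv}, this gives \eqref{IH} at $a_j$. By induction, the vectors $\mathbf Y_j^K$ and the variables $U^e$ converge jointly in law to the limits of Section \ref{secres}.

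In a window without critical time, \eqref{defz} gives $A_\tau(x,v)=\mathbf 1_{v=x}$ for free types. For fed types it gives
\[
A_\tau(x,v)=\frac1{\sigma_v-S_v}\sum_{u\to v}q_{uv}A_\tau(x,u).
\]
So \eqref{endwin} leaves the free types unchanged and yields \eqref{fed} for the fed ones. This proves point (1). Point (2) follows from Lemma \ref{lemenv}, since $\xi$ is a continuous function of $\mathbf Y^K_{j-1}$. \qed

\section{Proof of Theorem \ref{thhap}}\label{sechap}

By (P3) and the definition of $\tau$, the type $v$ is living on $(\tau,T]$ and no tight edge enters it there. By (P1), $\tau$ is $0$ or a critical time. If $\tau>0$, take a window $[a,b]$ around $\tau$. If $\tau=0$, take $a=0$ and $b$ in the first phase. In both cases \eqref{clonal} holds on $[b,T]$.

\subsection{Point (1)}
By Lemma \ref{lemfound}, for each $j$ there are $j$ haplotypes with frequencies $P_i^e+o(1)$, $i\le j$, at time $bL$. By \eqref{clonal}, their frequencies are the same up to $o(1)$ at time $TL$. Since $\sum_iP_i^e=1$, the other haplotypes have a total frequency which is small when $j$ is large. Ranking does not increase $\ell^1$ distances, so $\sum_i|F_i^K-P_i^e|=o(1)$. The variables $P^e$ are built from the same sequences $U^e$ as in the proof of Theorem \ref{thsize}, so the convergence is joint.

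\subsection{Point (2)}
Fix an integer $h$. Colour the individuals alive at time $aL$ with $h$ colours, as evenly as possible within each type. By \eqref{endwin} or \eqref{first}, each colour has frequency $1/h+o(1)$ within type $v$ at time $bL$. A haplotype born after $aL$ has a single colour.

The haplotypes born before $aL$ have total frequency $o(1)$ at time $bL$. This is trivial if $\tau=0$. Otherwise $v\notin\X_\tau$, and it follows from \eqref{endwin} applied to the set of individuals of type $v$.

Apply \eqref{clonal} to these $h+1$ sets of individuals alive at time $bL$. Apply it also to the whole of type $v$, which shows that the haplotypes born after $bL$ have total frequency $o(1)$ at time $TL$. We obtain $F_1^K\le1/h+o(1)$, and $h$ is arbitrary. \qed

\section{Proof of Theorem \ref{thgen} and Corollary \ref{corBS}}\label{secgen}

We use times $a_0<\dots<a_m=T$ as in Section \ref{secsize}, which include the observation times.

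\subsection{Reduction to one window}
Let $\varpi,\varpi'$ be labelled partitions. At time $a_jL$, choose uniformly distinct individuals, one for each block of $\varpi$, with the types given by the labels. Let $Q_j^K(\varpi,\varpi')$ be the probability, given $\F_{a_jL}$, that their ancestors at time $a_{j-1}L$ induce $\varpi'$.

Given $\F_{a_jL}$, the law of the future is invariant under permutations of the individuals of a same type alive at time $a_jL$. Hence, given $\F_{a_jL}$, the later population sizes and the partitions $\Pi^K(a_i)$, $i\ge j$, the ancestors of the sample at time $a_jL$ form a uniform choice as above. Let $\varpi_m$ be the initial labelled partition and let $F_0,\dots,F_m$ be bounded continuous functions. By induction on $j$,
\begin{equation}\label{prod}
\E\Big[\prod_{j=0}^mF_j(\mathbf Y_j^K)\mathbf 1_{\{\Pi^K(a_j)=\varpi_j\}}\Big]
=\E\Big[\prod_{j=0}^mF_j(\mathbf Y_j^K)\prod_{j=1}^mQ_j^K(\varpi_j,\varpi_{j-1})\Big]+o(1).
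\end{equation}
The error term only accounts for the event that the sample cannot be drawn.

We will show that if the labels of $\varpi$ are free at $a_j$, and $F$ is bounded and continuous, then
\begin{equation}\label{onewin}
\E\big[Q_j^K(\varpi,\varpi')F(\mathbf Y_j^K)\,\big|\,\F_{a_{j-1}L}\big]=\Phi(\mathbf Y_{j-1}^K)+o(1).
\end{equation}
Here $\Phi(\mathbf y)$ is the corresponding expectation for the transition given by \eqref{rec} and steps (a) and (b), started from $Y^-=\mathbf y$. The function $\Phi$ is bounded and continuous.

Inserting \eqref{onewin} into \eqref{prod} for $j=m,m-1,\dots,1$ then proves the joint convergence of the $\Pi^K(a_j)$ and the $\mathbf Y_j^K$. The other quantities in Theorem \ref{thsize} are continuous functions of the $\mathbf Y_j^K$, up to $o(1)$.

\subsection{One window}
Write $[a,b]=[a_{j-1},a_j]$, with marked point $\tau$. Fix an integer $h$. At time $aL$, split each type $x\in\X_\tau$ as evenly as possible into $h$ colours $(x,1),\dots,(x,h)$. Give one extra colour to all other individuals.

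If $\beta_v(\tau)>0$, then by \eqref{endwin} the colour $(x,l)$ has frequency $\pi(v,x)/h+o(1)$ within type $v$ at time $bL$. These frequencies add up to $1+o(1)$, and their main term is $\F_{aL}$-measurable. So the individuals chosen in such types have asymptotically independent colours, with these probabilities.

If $e=(v,\tau)$ is a founding event, then by Lemma \ref{lemfound} the individuals chosen in type $v$ asymptotically fall into the $i$th haplotype independently with probability $P_i^e$. The haplotypes have independent colours, equal to $(x,l)$ with probability $\pi(v,x)/h$. These colours are independent of the sequences $U^e$, and so asymptotically of $\mathbf Y_j^K$, given $\F_{aL}$.

Group together the chosen individuals which lie in the same haplotype of a founded type, and leave the others alone. This is step (a). The members of a group have the same ancestor at time $aL$, whose type is the first component of their colour. This is step (b). Two different groups can have the same ancestor only if they have the same colour, which has conditional probability at most $1/h+o(1)$. As $h$ is arbitrary, \eqref{onewin} follows.

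The same argument with \eqref{first} shows that w.h.p.\ no merger occurs between times $0$ and $a_0L$. Theorem \ref{thgen} is proved. \qed

\subsection{Proof of Corollary \ref{corBS}}
At an event of $\mathcal E$ all blocks take part in step (a), and at any other founding event none does. So the unlabelled partition is obtained by successive mergers governed by the sequences $P^e$, $e\in\mathcal E$. These are independent, with laws $\PD(\alpha_e,0)$. Point (1) then follows from the description of $\Pi^{\rm BS}$ recalled in the Appendix. Point (2) follows because two given blocks of $\Pi^{\rm BS}$ merge at rate one. Point (3) follows from point (1), which holds for every sample size, and from Kingman's continuity theorem. \qed

\section{Illustration}\label{secill}

Let $V=\{0,\dots,m\}$, with edges $(j,j+1)$. Let $C_{u,w}=1$ for all $u,w$, and let the growth rates $g_j=f_j-D_j$ be positive and increasing. This is a logistic version of the models of \cite{DM,DWF}. When $i$ is the resident, $S_j=g_j-g_i$.

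The slope of a fed type would be the fitness of a smaller type, which contradicts (P2). So every living type is free, and Assumption \ref{A3} holds automatically. An edge into a living type cannot be tight at a positive time either, since just before that time the parent type grows more slowly. Hence routes are unique. Under Assumptions \ref{A1} and \ref{A2}, Corollary \ref{corBS} applies, and a type $j$ founded while $i$ is the resident has index
\[
\alpha=\frac{g_{j-1}-g_i}{g_j-g_i}.
\]
For equally spaced growth rates this is $1-1/(j-i)$, the value predicted in \cite{DWF}.

Take $g_j=1+js$ with $s>0$, and $2/3<\gamma<1$. Formula \eqref{beta} gives
\[
s_k=\frac{\gamma+(k-1)(2\gamma-1)}{s},\qquad w_k=k .
\]
At time $s_k$, the types $k-2$, $k-1$, $k$, $k+1$, when they exist, have exponents $2-2\gamma$, $1$, $1$, $2-2\gamma$, and the others have exponent $0$. All our assumptions hold. Type $k+1$ is founded at time $s_k-(1-\gamma)/s$, with index $1/2$. We obtain the following picture.
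\begin{itemize}
\item In the first sweep all haplotypes are rare, as in \cite{Smadi}. In every later sweep, their frequencies have the law $\PD(1/2,0)$.
\item Two individuals sampled between the $k$th sweep and the next one have distinct ancestors at time $0$ with probability tending to $2^{1-k}$.
\item The delay $\xi_{s_1}$ is deterministic. Let $\Sigma_{k+1}$ be the $1/2$-stable variable attached to the founding of type $k+1$. By \eqref{rec}, there are constants $c_k$ such that
\[
\xi_{s_{k+1}}-\xi_{s_k}=c_k-\frac1s\log\Sigma_{k+1}.
\]
\end{itemize}
The dates of the sweeps thus have independent increments. Each increment is a function of the Poisson process which also gives the haplotypes of that sweep.

\appendix
\section{Technical results}

\subsection*{Birth and death processes}
Let $Z$ be a linear birth and death process started from one individual, with birth rate $f$ and death rate $f-S$, where $0<S\le f$. Then (see \cite[Chapter III]{AN})
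\begin{equation}\label{BD}
e^{-St}Z(t)\to W\ \text{ a.s.},\qquad \P(W>y)=\frac Sf\,e^{-Sy/f},\quad y\ge0 .
\end{equation}
In particular $\E[W^\alpha]=\Gamma(1+\alpha)(S/f)^{1-\alpha}$.

\subsection*{Exchangeable partitions}
To merge blocks according to a sequence $(P_i)$ means to perform step (a) of Section \ref{secres}. Over a time interval of length $u$, the blocks of $\Pi^{\rm BS}$ are merged according to a $\PD(e^{-u},0)$ sequence independent of the past \cite{BS}, \cite[Theorem 14]{Pit99}.

Kingman's continuity theorem \cite[Theorem 2.3]{PitCSP} concerns exchangeable partitions of sets whose sizes tend to infinity. It states that their restrictions to $\{1,\dots,n\}$ converge in law for every $n$ if and only if their ranked frequencies converge in law coordinatewise. The limit frequencies are then those of the limit partition.

\subsection*{Stability}
Let $\bar y$ be a zero of a smooth vector field $F$, at which all eigenvalues of the Jacobian matrix have negative real parts. There are $\delta_0,c,C>0$ with the following property. If $\dot y=F(y)+g$ on $[t_0,t_1]$, with $|y(t_0)-\bar y|\le\delta_0$ and $|g|\le\delta_0$, then on this interval
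\begin{equation}\label{ISS}
|y(t)-\bar y|\le Ce^{-c(t-t_0)}|y(t_0)-\bar y|+C\int_{t_0}^te^{-c(t-r)}|g(r)|dr .
\end{equation}
Indeed, for a suitable Euclidean norm, $\frac d{dt}\|y-\bar y\|\le-c\|y-\bar y\|+\|g\|$ near $\bar y$. This also shows that the bound on $g$ is needed only while $y$ is near $\bar y$.

\subsection*{The linear system}

\begin{lem}\label{lemz}
Let $\beta_v(\tau)>0$. The integrals in \eqref{defz} converge. As $r\to\pm\infty$, the function $e^{-\sigma_v^\pm r}z_v^x(r)$ has a finite limit, and the sum of these limits over $x\in\X_\tau$ is positive. If $v$ is free before $\tau$, the limit at $-\infty$ is $\mathbf 1_{v=x}$. Similarly, if $\beta_v(0)>0$, then $e^{-\sigma_vr}z_v^{\rm in}(r)$ has a finite positive limit as $r\to+\infty$.
\end{lem}

\begin{proof}
We use induction on decreasing values of $\beta_v(\tau)$. Note that $\rho_v(r)-S_v^-r\to0$ at $-\infty$, and that $\rho_v(r)-S_v^+r$ converges at $+\infty$. If $(u,v)$ is tight at $\tau$, then (P1) gives
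\[
\sigma_u^-\ge\sigma_v^-,\qquad \sigma_u^+\le\sigma_v^+ ,
\]
with equality exactly when the edge is tight in the corresponding phase. With (P2), this implies $\sigma_u^->S_v^-$. So the integrals converge.

If $v$ is free before $\tau$, then $\sigma_u^->\sigma_v^-=S_v^-$ for all $u\to v$. The integral terms are negligible at $-\infty$, and the limit is $\mathbf 1_{v=x}$.

If $v$ is free after $\tau$, then $\sigma_u^+<\sigma_v^+=S_v^+$ for all $u\to v$. The integrals converge over the whole line, so the limit at $+\infty$ exists. Its sum over $x$ is positive, because $v$ either belongs to $\X_\tau$ or receives a tight edge.

If $v$ is fed on one side of $\tau$, then $\sigma_v>S_v$ on that side. The limit there equals
\[
\frac1{\sigma_v-S_v}\sum_{u\to v:\ \sigma_u=\sigma_v}q_{uv}\lim e^{-\sigma_ur}z_u^x(r),
\]
and this sum has at least one term. The arguments at $+\infty$ apply unchanged to \eqref{zin}.
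\end{proof}

\end{document}
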